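\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{qus}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Mbar}{\overline{\mathcal M}}

\begin{document}

\title{Gaps between the degrees in quantum products on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the flag varieties $G/P$ of Picard rank one on which the powers of $q$ in every quantum product of Schubert classes form an interval. They include all symplectic Grassmannians. On each of the others we show that the largest jump between consecutive powers is the comark of the node defining $P$. We deduce this from a descent theorem for the degrees in a quantum product, which holds for every $G/P$ and for any number of irreducible subvarieties.
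\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/P$ be a flag variety of a complex simple algebraic group $G$. A product of two Schubert classes in the small quantum cohomology ring $QH^*(X)$ has the form $\sum_d q^dA_d$, where $d\in H_2(X,\bbZ)$ and the class $A_d\in H^*(X,\bbZ)$ encodes counts of rational curves of degree $d$. One of the first things to ask about such a product is which degrees occur in it, that is, for which $d$ we have $A_d\neq0$. In this paper we study how these degrees are spaced.

The bottom of the set of degrees is well understood. In \cite{FuWo}, Fulton and Woodward described its minimal elements by chains of torus-stable curves. The minimal element is in fact unique, by Postnikov \cite{Pos2} for $G/B$ and by Buch, Chung, Li and Mihalcea \cite{BCLM} in general; see \cite{ShWi} for explicit formulas on isotropic Grassmannians. For Grassmannians of type $A$, Yong \cite{Yong} bounded the degrees from above and conjectured that they form an interval of integers.

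\begin{qus}\label{qus}
For which flag varieties of Picard rank one do the degrees in a quantum product of Schubert classes always form an interval? When they do not, how far apart can consecutive degrees be?
\end{qus}

In \cite{Pos1}, Postnikov proved the interval property for Grassmannians and found both endpoints, using the combinatorics of toric shapes. In \cite{CMP}, Chaput, Manivel and Perrin found the largest degree on cominuscule flag varieties by means of a symmetry of the quantum ring. In \cite{BCMP}, Buch, Chaput, Mihalcea and Perrin established the interval property for all cominuscule flag varieties, through the quantum-to-classical principle. These methods rely on the special geometry of cominuscule spaces, and we are not aware of an earlier answer to Question \ref{qus} for the remaining spaces. We answer it here in all Lie types.

It is natural to work in greater generality. Let $X$ have arbitrary Picard rank, and let $\Omega_1,\dots,\Omega_r$ be irreducible closed subvarieties of $X$, with $r\geq 2$. Write
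\begin{equation}\label{eq:product}
[\Omega_1]\star\cdots\star[\Omega_r]=\sum_d q^dA_d,\qquad D(\Omega_1,\dots,\Omega_r):=\{d\mid A_d\neq0\}.
\end{equation}
Each root $\alpha\in R^+\setminus R_P$ determines a torus-stable curve in $X$, whose class we denote by $d(\alpha)$. Following Buch and Mihalcea \cite{BuMi}, we call $\alpha$ \emph{$P$-cosmall} if it is maximal among the roots $\beta\in R^+\setminus R_P$ with $d(\beta)\leq d(\alpha)$. The degrees of these roots are the ones that appear in the quantum Chevalley formula. Our first theorem says that they control the spacing in all products.

\begin{thm}[Descent of degrees]\label{thm:descent}
Let $D=D(\Omega_1,\dots,\Omega_r)$. If $d\in D$ is not a minimal element of $D$, then $d-d(\alpha)\in D$ for some $P$-cosmall root $\alpha$.
\end{thm}

\noindent The proof realizes an evaluation map as a linear projection. The centre of projection is met exactly by the curves that break at the evaluation point. A connectedness theorem then forces these broken curves to sweep out a divisor in the image, and a dimension count identifies the degree that breaks off.

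The highest root $\theta$ is always $P$-cosmall. Our second theorem shows that a step of size $d(\theta)$ can be unavoidable, already for two Poincar\'e dual Schubert classes. Let $w$ be the longest element of the Weyl group of the roots orthogonal to $\theta$, and let $X_w$ and $X^w$ be the corresponding Schubert variety and opposite Schubert variety.

\begin{thm}[The highest root gap]\label{thm:gap}
Suppose that some simple root outside $R_P$ is orthogonal to $\theta$. Then
\[
[X_w]\star[X^w]=[\pt]+\sum_{d\geq d(\theta)}q^dA_d,\qquad\text{with } A_{d(\theta)}\neq0 .
\]
\end{thm}

\begin{example}
Let $X=OG(3,9)$, which has dimension $12$ and Fano index $5$. Let $F_\bullet$ and $F'_\bullet$ be opposite isotropic flags. Then $X_w=\{V\mid F_2\subset V\}$, $X^w=\{V\mid V\cap F'_3\neq0\}$, and
\[
[X_w]\star[X^w]=[\pt]+q^2A_2,\qquad A_2\neq0 .
\]
This can also be read off from the quantum Pieri rule of \cite{BKT}. For the variety of complete flags in $\bbC^4$, the product in Theorem \ref{thm:gap} is the instance $\sigma^{4231}\star\sigma^{1324}=\sigma^{4321}+q_1q_2q_3$ of the quantum Monk formula \cite{FGP}.
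\end{example}

We call a set $D$ of effective degrees \emph{gapless} if every non-minimal $d\in D$ satisfies $d-\ell\in D$ for the class $\ell$ of some Schubert line. In Picard rank one this says that $D$ is an interval. Recall that the \emph{adjoint variety} of $G$ is the closed orbit in $\bbP(\fg)$. The two theorems above lead to the following classification.

\begin{thm}[Classification]\label{thm:class}
For $X=G/P$, the following are equivalent.
\begin{enumerate}
\item The set $D(\Omega_1,\Omega_2)$ is gapless for all Schubert varieties $\Omega_1,\Omega_2$.
\item The set $D(\Omega_1,\dots,\Omega_r)$ is gapless for all $r\geq2$ and all irreducible closed subvarieties $\Omega_1,\dots,\Omega_r$.
\item Either $d(\theta)$ is the class of a Schubert line, or $X$ is the adjoint variety of $G$.
\end{enumerate}
\end{thm}

If $P=P_k$ is maximal, then $d(\theta)$ is the comark $a_k=\langle\omega_k,\theta^\vee\rangle$, and we obtain the answer to Question \ref{qus}.

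\begin{cor}\label{cor:rankone}
Let $X=G/P_k$. If $a_k=1$ or $X$ is adjoint, then every set $D(\Omega_1,\dots,\Omega_r)$ is an interval. Otherwise, the largest difference between consecutive elements of such a set is exactly $a_k$, and it is attained by a product of two Schubert classes.
\end{cor}

\subsection*{Some consequences of the main results}
\begin{enumerate}
\item The interval property holds on every symplectic Grassmannian $IG(k,2n)$. Theorem \ref{thm:descent} also gives a new proof of the cohomological interval theorems of \cite{Pos1,BCMP}, and extends them to any number of factors and to subvarieties that are not Schubert varieties.

\item In Picard rank one, the interval property fails exactly on the orthogonal Grassmannians $OG(k,N)$ with $k\geq3$ and $N\geq 2k+3$, where the largest jump is $2$, and on the following exceptional spaces (in Bourbaki's numbering).
\[
\begin{array}{c|c|c}
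G&k&\text{largest jump}\\ \hline
E_6&3,4,5&2,3,2\\
E_7&2,3,4,5,6&2,3,4,3,2\\
E_8&1,2,3,4,5,6,7&2,3,4,6,5,4,3\\
F_4&2,3&3,2
\end{array}
\]
For instance, there is a product of two Schubert classes on $E_8/P_4$ that contains $q^0$ and $q^6$ and no power in between.

\item If $G$ is simple and the Picard rank is at least two, then the point-hyperplane incidence varieties are the only flag varieties on which all products are gapless.
\end{enumerate}

Our results concern the spacing of the degrees. They do not give a formula for the maximal degrees in a given product.

Section 2 fixes notation and recalls the facts we use about curve neighborhoods and quantum products. Section 3 studies the curves that break at the evaluation point and proves Theorem \ref{thm:descent}. In Section 4 we twist curves by the highest coroot to prove Theorem \ref{thm:gap}, and then deduce Theorem \ref{thm:class} and Corollary \ref{cor:rankone}.

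\section{Notations}

Our references for this section are \cite{FuPa,FuWo,BuMi}. We work over $\bbC$.

\subsection{Roots and flag varieties}
We may assume that $G$ is simply connected. Fix a maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset P\neq G$, and let $B^-$ be the opposite Borel subgroup. Let $R\supset R^+\supset\Delta$ be the roots, positive roots and simple roots, and let $W$ be the Weyl group. Let $R_P$ be the roots of the Levi factor of $P$. We write $I$ for the set of indices $k$ with $\alpha_k\in\Delta\setminus R_P$.

Let $x_0\in X=G/P$ be the base point. For $u\in W$, put $X_u=\overline{Bux_0}$ and $X^u=\overline{B^-ux_0}$. The classes $\ell_k=[X_{s_k}]$, $k\in I$, of the Schubert lines form a basis of $H_2(X,\bbZ)$. For $d=\sum d_k\ell_k$, we write $d\geq0$ if all $d_k\geq0$, and we set
\[
|d|=\sum_{k\in I}d_k,\qquad c_1(d)=\int_dc_1(T_X).
\]
Let $V_k$ be the irreducible representation with fundamental highest weight $\omega_k$. The natural maps $X\to\bbP(V_k)$, $k\in I$, embed $X$ into $\prod_{k\in I}\bbP(V_k)$, and the pullback of $\mathcal O_{\bbP(V_k)}(1)$ has degree $d_k$ on $d$.

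For $\alpha\in R^+\setminus R_P$, there is a unique irreducible $T$-stable curve $C_\alpha$ joining $x_0$ to $s_\alpha x_0$. Its class is
\[
d(\alpha)=\sum_{k\in I}\langle\omega_k,\alpha^\vee\rangle\ell_k .
\]
Every irreducible $T$-stable curve in $X$ is of the form $uC_\alpha$ with $u\in W$. The coefficients $a_k=\langle\omega_k,\theta^\vee\rangle$ of $d(\theta)$ are all positive.

Put $\lambda=\sum_{k\in I}\omega_k$. A $T$-fixed point $ux_0$ is determined by its weight $\wt(ux_0):=u\lambda$. The weights of the two fixed points of $uC_\alpha$ differ by $|d(\alpha)|$ times the root $u\alpha$.

\subsection{Curve neighborhoods}
Let $Y\subset X$ be closed and let $e>0$. The curve neighborhood of $Y$ of degree $e$ is
\[
\Gamma_e(Y)=\ev_2(\ev_1^{-1}(Y)),
\]
where $\ev_1,\ev_2:\Mbar_{0,2}(X,e)\to X$ are the evaluation maps. We put $\Gamma_0(Y)=Y$. Gluing stable maps gives
\begin{equation}\label{eq:glue}
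\Gamma_{e'}(Y)\subset\Gamma_e(\Gamma_{e'}(Y))\subset\Gamma_{e+e'}(Y),
\end{equation}
and homogeneity gives
\begin{equation}\label{eq:dimGamma}
\dim\Gamma_e(Y)\leq\dim Y+\dim\Gamma_e(x_0).
\end{equation}

\begin{prop}[{\cite[Theorems 5.1 and 6.2]{BuMi}}]\label{prop:BM}
For $e>0$ we have $\dim\Gamma_e(x_0)\leq c_1(e)-1$. If equality holds, then $e=d(\alpha)$ for a $P$-cosmall root $\alpha$.
\end{prop}

\subsection{Quantum products}\label{sec:products}
Fix irreducible closed subvarieties $\Omega_1,\dots,\Omega_r$ of $X$, with $r\geq2$, and put $D=D(\Omega_1,\dots,\Omega_r)$. Choose general points $p_0,p_1,\dots,p_r\in\bbP^1$ and general elements $g_1,\dots,g_r\in G$. Since there are only countably many degrees, one choice serves for all of them.

For $d\geq0$, let $M_d$ be the fibre of $\Mbar_{0,r+1}(X,d)\to\Mbar_{0,r+1}$ over $(\bbP^1;p_0,\dots,p_r)$, with evaluation maps $\ev_0,\dots,\ev_r$. A point of $M_d$ is a stable map $f:C\to X$ whose domain has a contraction $\pi:C\to\bbP^1$ taking the $i$-th marked point to $p_i$. Exactly one component of $C$ maps isomorphically onto $\bbP^1$; we call it the main component.

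The space $\Mbar_{0,r+1}(X,d)$ is irreducible \cite{Tho,KiPa}. It follows that $M_d$ is an irreducible projective variety of dimension $\dim X+c_1(d)$, in which the space $M_d^\circ$ of morphisms $\bbP^1\to X$ of degree $d$ is open and dense. Define
\[
Z_d=\bigcap_{i=1}^r\ev_i^{-1}(g_i\Omega_i)\subset M_d,\qquad Y_d=\ev_0(Z_d)\subset X,
\]
and
\[
m_d=\dim X+c_1(d)-\sum_{i=1}^r\operatorname{codim}\Omega_i .
\]
By Kleiman's theorem \cite{Kle}, $Z_d$ is empty or of pure dimension $m_d$, and $Z_d\cap M_d^\circ$ is dense in $Z_d$. The iterated small quantum product counts maps with fixed marked points \cite[Section 10]{FuPa}, so that $A_d=(\ev_0)_*[Z_d]$ in \eqref{eq:product}. Therefore
\begin{equation}\label{eq:criterion}
d\in D\quad\Longleftrightarrow\quad Z_d\neq\emptyset\ \text{ and }\ \dim Y_d=m_d .
\end{equation}

\section{Descent of degrees}

We keep the notation of Section \ref{sec:products}. Our aim is to compare $Y_d$ with the closed set
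\[
\partial Y_d:=\bigcup_{0<e\leq d}\Gamma_e(Y_{d-e}).
\]
For two Schubert varieties in a cominuscule space, the comparison of $Y_d$ with $\Gamma_1(Y_{d-1})$ plays a central role in \cite{BCMP}.

\subsection{Curves that break at the evaluation point}
Let $\partial M_d\subset M_d$ be the locus of stable maps that are not constant on $\pi^{-1}(p_0)$.

\begin{lemma}\label{lem:boundary}
We have $\ev_0(Z_d\cap\partial M_d)=\partial Y_d$.
\end{lemma}

\begin{proof}
Let $f\in Z_d\cap\partial M_d$, and let $e>0$ be its degree on the tree $\pi^{-1}(p_0)$. This tree carries the $0$-th marked point and no other. Remove the tree and mark the point where it was attached. The result is a point $f'\in Z_{d-e}$, and the tree joins $\ev_0(f')$ to $\ev_0(f)$. Thus $\ev_0(f)\in\Gamma_e(Y_{d-e})$.

Conversely, take $f'\in Z_{d-e}$ and a two-pointed stable map of degree $e>0$ from $\ev_0(f')$ to a point $y$. Attach the latter to $f'$ at the $0$-th marked point, and use the point over $y$ as the new $0$-th marked point. This gives $f\in Z_d\cap\partial M_d$ with $\ev_0(f)=y$.
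\end{proof}

The variety $Z_d$ may be reducible, but its components behave alike.

\begin{lemma}\label{lem:components}
The images under $\ev_0$ of the irreducible components of $Z_d$ all have the same dimension.
\end{lemma}

\begin{proof}
We may assume that $Z_d\neq\emptyset$. Consider
\[
\mathcal Z=\{(f,h_1,\dots,h_r)\in M_d\times G^r\mid \ev_i(f)\in h_i\Omega_i\text{ for }1\leq i\leq r\}.
\]
The action map $G\times\Omega_i\to X$ is a locally trivial fibration. Its fibre is a principal $P$-bundle over $\Omega_i$, which is irreducible because $P$ is connected. Hence $\mathcal Z\to M_d$ is locally trivial with irreducible fibre, and $\mathcal Z$ is irreducible of dimension $m_d+r\dim G$.

Let $\delta$ be the generic fibre dimension of the map $\mathcal Z\to X\times G^r$ given by $\ev_0$ and the projection. The points at which the local fibre dimension exceeds $\delta$ form a proper closed subset of $\mathcal Z$. This subset meets the general fibre $Z_d$ of $\mathcal Z\to G^r$ in dimension less than $m_d$. Thus every component of $Z_d$ has image of dimension $m_d-\delta$.
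\end{proof}

\subsection{Evaluation as a linear projection}
Embed $X$ into $\bbP(V)$, where $V$ is the irreducible representation of highest weight $\lambda$. A morphism $\bbP^1\to X$ of degree $d$ is given by a point of
\[
\mathbf P=\bbP\big(V\otimes H^0(\bbP^1,\mathcal O(|d|))\big).
\]
The resulting injection $M_d^\circ\to\mathbf P$ extends to a morphism $\varphi:M_d\to\mathbf P$. Indeed, the pair $(f,\pi)$ determines a point of $\Mbar_{0,0}(\bbP(V)\times\bbP^1,(|d|,1))$, and we apply Givental's contraction of this space onto $\mathbf P$; see \cite{Giv} and \cite[Lemma 2.6]{LLY}. Explicitly, $\varphi(f)=[bF]$, where $F$ is a $V$-valued binary form without zeros that represents $f$ on the main component, and $b$ is a scalar binary form. The order of $b$ at $p\in\bbP^1$ is the degree of $f^*\mathcal O_{\bbP(V)}(1)$ on $\pi^{-1}(p)$.

Let $\Lambda\subset\mathbf P$ be the linear subspace of forms vanishing at $p_0$. Evaluation at $p_0$ is the linear projection $\rho:\mathbf P\setminus\Lambda\to\bbP(V)$ with centre $\Lambda$. By the description of $\varphi$,
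\begin{equation}\label{eq:projection}
\partial M_d=\varphi^{-1}(\Lambda),\qquad \ev_0=\rho\circ\varphi\quad\text{on } M_d\setminus\partial M_d .
\end{equation}

We will use the following connectedness form of Bertini's theorem.

\begin{prop}[{\cite[Theorem 3.3.3]{Laz}}]\label{prop:conn}
Let $\varphi:Z\to\bbP^n$ be a morphism from an irreducible projective variety. Then $\varphi^{-1}(\Pi)$ is connected for every linear subspace $\Pi\subset\bbP^n$ with $\operatorname{codim}\Pi<\dim\varphi(Z)$.
\end{prop}

The first part of the next proposition is a form of Mori's bend-and-break. The second part is the main step in the proof of Theorem \ref{thm:descent}.

\begin{prop}\label{prop:key}
Let $d\geq0$.
\begin{enumerate}
\item If $d\notin D$, then $Y_d=\partial Y_d$.
\item If $d\in D$ and $\partial Y_d\neq\emptyset$, then $\dim\partial Y_d\geq m_d-1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:boundary} we have $\partial Y_d\subset Y_d$, so we may assume that $Z_d\neq\emptyset$. Let $f\in Z_d\cap M_d^\circ$ and $y=\ev_0(f)$. By \eqref{eq:criterion} we have $\dim Y_d<m_d$. Hence the fibre of $\ev_0:Z_d\to X$ over $y$ has an irreducible component $E$ of positive dimension through $f$.

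The map $\varphi$ is injective on the dense open subset $E\cap M_d^\circ$ of $E$, so $\varphi(E)$ is a projective variety of positive dimension. By \eqref{eq:projection} it lies in the linear space $\rho^{-1}(y)\cup\Lambda$, in which $\Lambda$ is a hyperplane. Therefore $\varphi(E)$ meets $\Lambda$, that is, $E$ meets $\partial M_d$. Lemma \ref{lem:boundary} gives $y\in\partial Y_d$. Such points $y$ are dense in $Y_d$, and $\partial Y_d$ is closed.

(2) Put $m=m_d$. By Lemma \ref{lem:boundary}, there is an irreducible component $Z$ of $Z_d$ such that $\partial Z:=Z\cap\partial M_d$ is nonempty. Since $Z$ also meets $M_d^\circ$, we have $m\geq1$ and $\dim\varphi(Z)=m$. By \eqref{eq:criterion} and Lemma \ref{lem:components}, we have $\dim\ev_0(Z)=m$.

Suppose that $\dim\ev_0(\partial Z)\leq m-2$. A general linear subspace $\Pi\subset\bbP(V)$ of codimension $m-1$ is then disjoint from $\ev_0(\partial Z)$, and it meets $\ev_0(Z)$. The set $\widetilde\Pi=\rho^{-1}(\Pi)\cup\Lambda$ is a linear subspace of $\mathbf P$ of codimension $m-1$. By \eqref{eq:projection},
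\[
Z\cap\varphi^{-1}(\widetilde\Pi)=\partial Z\ \cup\ \big(Z\cap\ev_0^{-1}(\Pi)\big).
\]
The two sets on the right are closed, nonempty and disjoint. This contradicts Proposition \ref{prop:conn}. Hence $\dim\partial Y_d\geq\dim\ev_0(\partial Z)\geq m-1$.
\end{proof}

\begin{remark}
If $d$ is minimal among the degrees with $Z_d\neq\emptyset$, then $\partial Y_d=\emptyset\neq Y_d$, and so $d\in D$ by Proposition \ref{prop:key}(1). Thus the minimal elements of $D$ are the minimal degrees with $Z_d\neq\emptyset$. For two Schubert varieties this is due to Fulton and Woodward \cite{FuWo}.
\end{remark}

\subsection{Proof of Theorem \ref{thm:descent}}
Let $d\in D$, and suppose that $d'\in D$ for some $d'<d$. Then $Y_{d'}$ is nonempty, and so is $\partial Y_d\supset\Gamma_{d-d'}(Y_{d'})$. By Proposition \ref{prop:key}(2), there is a degree $0<e\leq d$ such that $Y_{d-e}\neq\emptyset$ and $\dim\Gamma_e(Y_{d-e})\geq m_d-1$. Using \eqref{eq:dimGamma} and Proposition \ref{prop:BM}, we obtain
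\[
m_d-1\leq\dim Y_{d-e}+\dim\Gamma_e(x_0)\leq m_{d-e}+\big(c_1(e)-1\big)=m_d-1 .
\]
Hence $\dim Y_{d-e}=m_{d-e}$ and $\dim\Gamma_e(x_0)=c_1(e)-1$. The first equality gives $d-e\in D$ by \eqref{eq:criterion}. The second gives $e=d(\alpha)$ for a $P$-cosmall root $\alpha$, by Proposition \ref{prop:BM}. \hfill$\Box$

\section{The highest root gap}

\subsection{A pair of dual Schubert varieties}
Let $h:\bbC^*\to T$ be the cocharacter $\theta^\vee$. Every root $\beta\neq\pm\theta$ satisfies $|\langle\beta,\theta^\vee\rangle|\leq1$. Thus $h$ defines a grading
\[
\fg=\fg_{-2}\oplus\fg_{-1}\oplus\fg_0\oplus\fg_1\oplus\fg_2,\qquad \fg_{\pm2}=\bbC e_{\pm\theta}.
\]
Let $L$, $U^+$ and $U^-$ be the connected subgroups with Lie algebras $\fg_0$, $\fg_1\oplus\fg_2$ and $\fg_{-1}\oplus\fg_{-2}$. Then $LU^+\supset B$ and $LU^-\supset B^-$ are opposite parabolic subgroups. The element $w$ of Theorem \ref{thm:gap} is the longest element of the Weyl group $W_L$ of $L$. Put $x=wx_0$.

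The orbit $Lx_0$ is closed and is fixed pointwise by $U^+$, so it is $B$-stable. The point $x$ lies in its dense $B$-orbit and is fixed by $B^-\cap L$. Therefore
\[
X_w=Lx_0,\qquad X^w=\overline{U^-x}.
\]

We apply Section \ref{sec:products} with $r=2$, $\Omega_1=X_w$, $\Omega_2=X^w$ and
\[
(p_0,p_1,p_2)=(1,0,\infty).
\]
A general pair of translates of $X_w$ and $X^w$ is a simultaneous translate of the pair $(X_w,X^w)$, so we may take $g_1=g_2=1$. Then $Y_0=\{x\}$, $A_0=[\pt]$ and $m_d=c_1(d)$. By Kleiman's theorem, the morphisms $f:\bbP^1\to X$ of degree $d$ with
\begin{equation}\label{eq:generic}
f(0)\in Lx_0,\qquad f(\infty)\in U^-x
\end{equation}
are dense in $Z_d$.

\subsection{Vanishing by a twist}
Multiplying a curve by a cocharacter is the construction behind the Seidel representation \cite{Sei,CMP2}. We use it here to move a curve so that it passes through $x$, without changing its value at $1$.

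\begin{prop}\label{prop:vanish}
Let $d\geq0$ with $d\not\geq d(\theta)$. Then $Y_d\subset\Gamma_d(x)$.
\end{prop}

\begin{proof}
Let $f$ be a morphism of degree $d$ satisfying \eqref{eq:generic}. It suffices to show that $f(1)\in\Gamma_d(x)$.

The map $U^-\times L\to X$, $(u,l)\mapsto ulx_0$, is a submersion onto the open orbit of $LU^-$. So for $z$ near $0$ we can write
\begin{equation}\label{eq:lift}
f(z)=\exp(n(z))\exp(c(z)e_{-\theta})\,l(z)\,x_0,
\end{equation}
where $n(z)\in\fg_{-1}$, $c(z)\in\bbC$ and $l(z)\in L$ are holomorphic, with $n(0)=0$ and $c(0)=0$.

Let $k\in I$. Decompose $V_k=\bigoplus_{j=0}^{2a_k}V_{k,j}$, where $h(t)$ acts on $V_{k,j}$ by $t^{a_k-j}$. The space $V_{k,0}$ is $L$-stable and contains the highest weight vector, and $\fg_{-i}V_{k,j}\subset V_{k,j+i}$. The composition of $f$ with $X\to\bbP(V_k)$ is represented by a nowhere vanishing polynomial of degree $d_k$,
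\[
F(z)=\sum_{j=0}^{2a_k}F_j(z),\qquad F_j(z)\in V_{k,j}[z].
\]
By \eqref{eq:lift}, we have $F(z)=\exp(n(z))\exp(c(z)e_{-\theta})F_0(z)$ near $0$. In particular $F_0(0)\neq0$, and
\begin{equation}\label{eq:Fj}
F_j(z)=\sum_{i+2b=j}\frac{c(z)^b}{i!\,b!}\,n(z)^i\,e_{-\theta}^{\,b}\,F_0(z).
\end{equation}

We claim that $c'(0)=0$. Suppose not, and take $j=2a_k$ in \eqref{eq:Fj}. The vector $F_0(0)$ is a highest weight vector of weight $a_k$ for the $\mathfrak{sl}_2$ attached to $\theta$, so $e_{-\theta}^{\,a_k}F_0(0)\neq0$. Thus the term with $(i,b)=(0,a_k)$ vanishes at $0$ to order exactly $a_k$. Every other term vanishes to order at least $i+b=2a_k-b>a_k$. So the polynomial $F_{2a_k}$ has order exactly $a_k$ at $0$, which forces $d_k\geq a_k$. As this holds for every $k\in I$, we get $d\geq d(\theta)$, contrary to the hypothesis.

Hence $c(z)$ vanishes to order at least $2$ at $0$, and \eqref{eq:Fj} shows that $z^j$ divides $F_j(z)$ for all $j$ and all $k$. Let $\tilde f:\bbP^1\to X$ be the morphism extending $z\mapsto h(z)f(z)$. Its composition with $X\to\bbP(V_k)$ is represented by
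\[
\widetilde F(z)=\sum_jz^{-j}F_j(z),
\]
which is a polynomial of degree at most $d_k$. So $\tilde f$ has degree at most $d$.

Since $f(\infty)\in U^-x$, the coefficient of $z^{d_k}$ in $F_0$ is nonzero and represents the image of $x$ in $\bbP(V_k)$. This is also the coefficient of $z^{d_k}$ in $\widetilde F$. Therefore $\tilde f(\infty)=x$. Finally $\tilde f(1)=f(1)$, and so $f(1)\in\Gamma_d(x)$ by \eqref{eq:glue}.
\end{proof}

\subsection{Nonvanishing in degree $d(\theta)$}

\begin{prop}\label{prop:nonvanish}
If $\alpha_k$ is orthogonal to $\theta$ for some $k\in I$, then $Y_{d(\theta)}\not\subset\Gamma_{d(\theta)}(x)$.
\end{prop}

\begin{proof}
We first find a $T$-fixed point $y\neq x$ in $X_w$ such that $s_\theta y\in X^w$.

Since $w\theta=\theta$, the curve $wC_\theta$ is the closure of $\exp(\bbC e_{-\theta})x$, and it lies in $X^w$. The second homology of an opposite Schubert variety is spanned by the opposite Schubert lines that it contains. All coefficients of $[wC_\theta]=d(\theta)$ are positive, so $X^w$ contains every opposite Schubert line.

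Conjugation by $s_\theta$ preserves $L$ and $B^-\cap L$, and interchanges $U^+$ and $U^-$. Hence $s_\theta X_w$ is an opposite Schubert variety, and $s_\theta x$ is the $B^-$-fixed point of $X$. By hypothesis $\alpha_k$ is a root of $L$, so $X_w\supset X_{s_k}$ has positive dimension. Therefore $s_\theta X_w$ contains an opposite Schubert line. Let $y'$ be the $T$-fixed point of this line other than $s_\theta x$, and put $y=s_\theta y'$. Then $y\in X_w$, $y\neq x$ and $y'\in X^w$.

Write $y=vx_0$ with $v\in W_L$. The curve $vC_\theta$ has degree $d(\theta)$ and joins $y\in X_w$ to $y'\in X^w$. Thus it lies in $Y_{d(\theta)}$, and in particular $y'\in Y_{d(\theta)}$.

Suppose that $y'\in\Gamma_{d(\theta)}(x)$. The stable maps of degree $d(\theta)$ joining $x$ to $y'$ then form a nonempty projective $T$-variety, which has a fixed point. So $x$ and $y'$ are joined by a chain of irreducible $T$-stable curves of total degree at most $d(\theta)$. Put $a=|d(\theta)|=\langle\lambda,\theta^\vee\rangle$. Along this chain we get
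\[
\wt(x)-\wt(y')=\sum_i\delta_i\beta_i,\qquad \beta_i\in R,\quad \delta_i>0,\quad \sum_i\delta_i\leq a .
\]
Since $W_L$ fixes $\theta^\vee$, we have $\langle\wt(x),\theta^\vee\rangle=\langle\wt(y),\theta^\vee\rangle=a$ and $\wt(y')=\wt(y)-a\theta$. Pairing with $\theta^\vee$ gives $\sum_i\delta_i\langle\beta_i,\theta^\vee\rangle=2a$. This is possible only if every $\beta_i$ equals $\theta$ and $\sum_i\delta_i=a$. But then $\wt(x)=\wt(y)$, contradicting $x\neq y$.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:gap}, Theorem \ref{thm:class} and Corollary \ref{cor:rankone}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:gap}}]
Let $d>0$ with $d\not\geq d(\theta)$. By Propositions \ref{prop:vanish} and \ref{prop:BM},
\[
\dim Y_d\leq\dim\Gamma_d(x)\leq c_1(d)-1<m_d ,
\]
so $A_d=0$.

Suppose that $A_{d(\theta)}=0$ as well. Then Proposition \ref{prop:key}(1), Proposition \ref{prop:vanish} and \eqref{eq:glue} give
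\[
Y_{d(\theta)}=\bigcup_{0<e\leq d(\theta)}\Gamma_e(Y_{d(\theta)-e})\subset\bigcup_{0<e\leq d(\theta)}\Gamma_e(\Gamma_{d(\theta)-e}(x))\subset\Gamma_{d(\theta)}(x).
\]
This contradicts Proposition \ref{prop:nonvanish}.
\end{proof}

For the remaining proofs we record one observation. If $P=P_k$ is maximal and $\alpha$ is $P$-cosmall, then
\begin{equation}\label{eq:comark}
d(\alpha)\leq d(\theta)=a_k\ell_k .
\end{equation}
Indeed, the degrees are totally ordered, and if $d(\theta)\leq d(\alpha)$, then the maximality of $\alpha$ forces $\alpha=\theta$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:class}}]
Let $I_\theta$ index the simple roots that are not orthogonal to $\theta$. Then $X$ is adjoint exactly when $I=I_\theta$. The set $I_\theta$ has one element, except in type $A_n$ with $n\geq2$, where it consists of the two end nodes. Clearly (2) implies (1).

Assume (3). If $d(\theta)$ is the class of a Schubert line, then $P=P_k$ is maximal and $a_k=1$. In this case (2) follows from Theorem \ref{thm:descent} and \eqref{eq:comark}.

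Otherwise $X$ is adjoint and $|d(\theta)|\geq2$. The weight $\theta$ is a positive integral combination of the $\omega_k$ with $k\in I$, and $\langle\theta,\theta^\vee\rangle=2$. So $|d(\theta)|=2$. All Schubert lines have the same anticanonical degree $\kappa$; in type $A$ this follows from the symmetry of the Dynkin diagram. Since $P=LU^+$, we have
\[
2\kappa=c_1(d(\theta))=\sum_{\beta\in R^+\setminus R_P}\langle\beta,\theta^\vee\rangle=\dim\fg_1+2=\dim X+1 .
\]
If $d'<d$ both lie in $D$, then $0\leq m_{d'}<m_d\leq\dim X$. Hence $\kappa\,|d-d'|=m_d-m_{d'}<2\kappa$, and $d-d'$ is the class of a Schubert line. Thus (2) holds.

Finally, assume that (3) fails. If $I\subset I_\theta$, then $I$ is a proper subset of $I_\theta$, because $X$ is not adjoint. Then $G$ has type $A$, $X$ is a projective space and $d(\theta)$ is the class of a line, which is excluded. So some $\alpha_k$ with $k\in I$ is orthogonal to $\theta$. By Theorem \ref{thm:gap}, the set $D(X_w,X^w)$ contains $0$ and $d(\theta)$, and no degree strictly between them. As $d(\theta)$ is not the class of a Schubert line, this set is not gapless, and (1) fails.
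\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:rankone}}]
The first assertion is contained in Theorem \ref{thm:class}. By Theorem \ref{thm:descent} and \eqref{eq:comark}, consecutive elements of $D(\Omega_1,\dots,\Omega_r)$ always differ by at most $a_k$. If $a_k\geq2$ and $X$ is not adjoint, then the last paragraph of the preceding proof shows that $0$ and $a_k$ are consecutive elements of $D(X_w,X^w)$.
\end{proof}

\end{document}
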